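\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\CWM}{\mathrm{CWM}}
\newcommand{\RRCWM}{\textup{RR-CWM}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Randomly Rotated Medians:\\ A Short Path Past The Deterministic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomly rotated coordinate-wise median (\RRCWM) is a strategyproof rule for
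placing one facility in Euclidean space. Barak (2026) proved that its expected
approximation ratio for the sum of distances is exactly $\frac4\pi$ in $\R^2$, and
lies in $[\sqrt2-O(1/\sqrt d),\,1.547]$ in $\R^d$. We give short, self-contained
proofs of both statements.
\begin{enumerate}
\item \textbf{The plane, one rotation at a time.} The analysis of the hard instance
reduces to one inequality that holds for \emph{every} rotation. There is no
exceptional set of angles to measure, and no limit is exchanged with an integral.
The same lines give the exact ratio for every distribution of the rotation.
\item \textbf{Higher dimensions, with random signs.} A second moment of a sum of
random signs replaces normal approximation and concentration on $SO(d)$. It also
improves the lower bound to $\sqrt2-O(1/d)$. The upper bound, due to Gravin and Jia,
follows from two uses of Cauchy--Schwarz and one factorization.
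\end{enumerate}
\end{abstract}

\section{Intro}

In strategic facility location, $n$ agents report points of $\R^d$ and a mechanism
chooses where to open a facility. Each agent wants the facility nearby. The designer
wants a small total distance, and must make sure that no agent gains by
lying~\cite{PT13}.

On the line, the median meets both goals~\cite{Mou80,PT13}. In the plane, taking a
median in each coordinate loses a factor of $\sqrt2$~\cite{Mei19}, and no
deterministic anonymous strategyproof mechanism loses less~\cite{GH23}.
Meir~\cite{Mei19} and Goel and Hann-Caruthers~\cite{GH23} suggested drawing the
coordinate axes at random. Barak~\cite{Bar26} showed that the resulting mechanism,
\RRCWM, breaks the barrier: its ratio in the plane is exactly $\frac4\pi\approx1.273$.

The planar upper bound takes a few lines. Nearly all of the effort in that theorem,
and in its $d$-dimensional companion, goes into the lower bounds, which follow the
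median of a hard instance as the axes turn.

\begin{question}\label{q:main}
Can the approximation ratio of \RRCWM{} be determined without tracking its output as
a function of the rotation?
\end{question}

We show that in the plane it can: it is enough to ask whether a certain rectangle is
thin. In higher dimensions, the same viewpoint leaves only a second moment to
compute.

\subsection{Our contribution}

\subsubsection{Our results.}
We reprove the first main result of~\cite{Bar26}, in the plane and in $\R^d$, using no
result of that paper or of its successors.
\begin{enumerate}
\item \textbf{The exact ratio in $\R^2$.} \RRCWM{} is universally strategyproof
(Theorem~\ref{thm:sp}), and its ratio is exactly $\frac4\pi$
(Theorem~\ref{thm:plane}). With no further work, the ratio under an arbitrary
distribution of the rotation $R$ is $\max_{\norm u=1}\E\norm{Ru}_1$
(Corollary~\ref{cor:any}).
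\item \textbf{The bounds in $\R^d$.} For all $d\ge2$, the ratio lies between
$\sqrt2\,(1-\frac3{2d+4})$ and $\sqrt{6\sqrt3-8}\approx1.547$
(Theorem~\ref{thm:Rd}). The error term in~\cite{Bar26} is $O(1/\sqrt d)$.
\end{enumerate}
The learning-augmented and random-dictator theorems of~\cite{Bar26} are separate
results, and we do not treat them.

\subsubsection{Our techniques.}

\paragraph{Upper bound techniques.}
In the plane we keep Barak's argument, which compares the Euclidean cost with the
$\ell_1$ cost in the rotated axes. We include it for completeness. In $\R^d$ we keep
the normalization and the averaged median constraint of Gravin and Jia~\cite{GJ25},
and replace their optimization problem by an explicit inequality for each agent.

\paragraph{Lower bound techniques.}
The instances consist of two clusters and an outlier, as in~\cite{Bar26}. The
simplification is in their analysis.

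The planar proof in~\cite{Bar26} orders the rotated points on two ranges of angles,
bounds the measure of the angles at which the outlier supplies a median coordinate,
and integrates the cost over the remaining angles. We observe that the troublesome
angles need not be discarded. At those angles the clusters are almost aligned with an
axis, so their $\ell_1$ and $\ell_2$ distances almost agree, and the triangle
inequality already gives the required bound. Thus the upper bound is nearly tight for
\emph{each} rotation, and the expectation computed for the upper bound serves for the
lower bound too.

The proof for $\R^d$ in~\cite{Bar26} ties the cluster size and the outlier's distance
to $d$. It then needs the Diaconis--Freedman normal approximation~\cite{DF87}, a
truncation argument, a Lipschitz estimate for the median, and concentration on
$SO(d)$. We instead send both parameters to infinity with $d$ fixed, and give the
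outlier a random direction of its own. The output becomes a uniformly random vertex
of a box, and none of these tools is needed.

\subsection{Further Related Work}

\paragraph{Other analyses of the rotated median.}
Chan, Lin and Wang~\cite{CLW26} independently obtained the value $\frac4\pi$, as the
case $p=1$ of their bounds for the $L_p$ norm of the agents' distances.
Song~\cite{Son26} showed that their lower bound is exact for $1<p<2$, and includes a
tightness proof with two clusters and an outlier. These works address more general
objectives, for the uniform angle in the plane. Their lower bounds are angular
integrals, and the tools of~\cite{Son26} include dominated convergence. We are not
aware of an earlier statement of the rotation-by-rotation
inequality~\eqref{eq:pointwise} or of Corollary~\ref{cor:any}.

\paragraph{The deterministic median.}
Hard instances made of two clusters and one more point appear in the analysis of the
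unrotated median~\cite{GH23,Has26}. The constant $\sqrt{6\sqrt3-8}$ is due to Gravin
and Jia~\cite{GJ25}, whose method Hastings~\cite{Has26} extends to other objectives.
The description of a median as the truncation of one agent's report is
classical~\cite{Mou80}, and is also used in~\cite{Son26}.

\paragraph{The projection median.}
Averaging the $\ell_1$ median over rotations to obtain the constant $\frac4\pi$ goes
back to Durocher and Kirkpatrick~\cite{DK09}, in a setting without incentives.

\section{Conclusion and Future directions}

In the plane, the ratio of a randomly rotated median equals the largest expected
$\ell_1$ length of a rotated unit vector. Hence no other distribution of the rotation
improves on $\frac4\pi$. In $\R^d$, Barak conjectures an upper bound of $\sqrt2$. We
do not prove this. If it holds, Theorem~\ref{thm:Rd} determines the ratio up to
$O(1/d)$.

\subsection{Roadmap}
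Section~\ref{sec:prelim} fixes notation and recalls three facts about medians.
Section~\ref{sec:plane} contains the planar proof, and Section~\ref{sec:Rd} treats
general $d$.

\section{Preliminaries}\label{sec:prelim}

We write $\norm\cdot$ for the Euclidean norm and $\norm\cdot_1$ for the $\ell_1$ norm.
An instance is a finite list $P=(p_1,\dots,p_n)$ of points in $\R^d$.

\begin{definition}[Social Cost and Approximation Ratio]
The social cost of a location $g$ is $\SC(P,g)=\sum_i\norm{p_i-g}$. The approximation
ratio of a randomized mechanism with output $h$ is the least $\alpha$ such that
$\E[\SC(P,h)]\le\alpha\,\SC(P,g)$ for all instances $P$ and all $g\in\R^d$.
\end{definition}

\begin{definition}[Universal Strategyproofness]
A mechanism is universally strategyproof if, for every outcome of its random choices,
no agent can bring the output closer to her true location by changing her own report.
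\end{definition}

\paragraph{Medians.}
The median of $n$ numbers is the $\lceil n/2\rceil$-th smallest, and $\CWM(P)$ is the
point obtained by taking the median in each coordinate. The convention for even $n$
does not affect the approximation ratios: our upper bounds hold for any choice of
median, and our hard instances have odd $n$. To \emph{truncate} a number to an
interval is to replace it by the nearest point of that interval.

\begin{prop}\label{prop:median}
Let $\mu$ be the median of $t_1,\dots,t_n\in\R$. Then:
\begin{enumerate}
\item[(1)] at most $n/2$ of the $t_i$ lie strictly on either given side of $\mu$;
\item[(2)] $\mu$ minimizes $s\mapsto\sum_i|t_i-s|$;
\item[(3)] if $s_1\le\dots\le s_{n-1}$ are the numbers other than $t_i$, then $\mu$ is
$t_i$ truncated to $[s_{\lceil n/2\rceil-1},s_{\lceil n/2\rceil}]$, where
$s_0=-\infty$ and $s_n=+\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
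Items (1) and (3) are read off the sorted list. For (2), moving $s$ from $\mu$ by a
distance $\delta$ increases at least half of the terms by $\delta$, by (1), and
decreases each other term by at most $\delta$.
\end{proof}

\section{Analyzing The Mechanism One Rotation At A Time}

The mechanism is the following. We denote its approximation ratio in $\R^d$ by
$\alpha_d$.

\begin{algorithm}[H]
\caption{$\RRCWM(P)$, from~\cite{Bar26}}
\begin{algorithmic}[1]
\State Draw $R$ from the uniform (Haar) distribution on $SO(d)$, independently of $P$.
\State $m\gets\CWM(Rp_1,\dots,Rp_n)$.
\State \Return $h=R^{-1}m$.
\end{algorithmic}
\end{algorithm}

\noindent Since $R$ is an isometry, agent $i$ pays $\norm{Rp_i-m}$.

\paragraph{Intuition.}
Two equal clusters in the plane span a rectangle whose sides are parallel to the
random axes. The clusters are tied in each coordinate, so one additional agent gets
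the point of the rectangle nearest to her. If she is far away, in a direction
perpendicular to the segment joining the clusters, this point is one of the two
unoccupied corners. A pair of agents, one from each cluster, then pays half the
perimeter, which is their $\ell_1$ distance. She misses the corner only if the
rectangle is thin. In that case half the perimeter is barely more than the diagonal,
which the pair must pay wherever the facility is.

\paragraph{The guarantees of \RRCWM.}
The incentive property has its usual proof.

\begin{thm}\label{thm:sp}
\RRCWM{} is universally strategyproof.
\end{thm}
\begin{proof}
Fix $R$ and the reports of all agents but $i$. By Proposition~\ref{prop:median}(3),
each $m_j$ is confined to an interval that $i$ cannot influence, and her true report
selects the point of that interval nearest to $(Rp_i)_j$. So it minimizes every
coordinate of $Rp_i-m$ in absolute value.
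\end{proof}

\subsection{$\R^2$ approximation analysis}\label{sec:plane}

\begin{thm}\label{thm:plane}
The approximation ratio of \RRCWM{} in the plane is $\alpha_2=\frac4\pi$.
\end{thm}

The theorem is the combination of Lemmas~\ref{lem:ub} and~\ref{lem:lb}. Both use the
distribution of $R$ only through one identity. For $v\in\R^2$, each coordinate of $Rv$
is distributed as $\norm v\cos\theta$ with $\theta$ a uniform angle, and
$\E|\cos\theta|=\frac2\pi$. Therefore
\begin{equation}\label{eq:avg}
\E\norm{Rv}_1=\tfrac4\pi\norm v .
\end{equation}

\begin{lem}\label{lem:ub}
$\alpha_2\le\frac4\pi$.
\end{lem}
\begin{proof}
For every $g$ and $R$, Proposition~\ref{prop:median}(2), applied in each coordinate,
gives
\[
\SC(P,h)=\sum_i\norm{Rp_i-m}\le\sum_i\norm{Rp_i-m}_1\le\sum_i\norm{R(p_i-g)}_1 .
\]
By~\eqref{eq:avg}, the right side has expectation $\frac4\pi\SC(P,g)$.
\end{proof}

\begin{lem}\label{lem:lb}
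$\alpha_2\ge\frac4\pi$.
\end{lem}

We first isolate a step that is valid in every dimension, since we use it again in
Section~\ref{sec:Rd}. Write
\[
D(m,x)=\tfrac12\bigl(\norm{m-x}+\norm{m+x}\bigr)
\]
for the average distance from $m$ to the two points $\pm x$.

\begin{lem}\label{lem:pivot}
Let $u,c\in\R^d$ with $\norm u=1$. Let $x=Ru$, and let $m_j$ be $(Rc)_j$ truncated to
$[-|x_j|,|x_j|]$ for each $j$. Then $\alpha_d\ge\E[D(m,x)]$.
\end{lem}
\begin{proof}
Place $k$ agents at $u$, $k$ agents at $-u$ and one agent at $c$. By
Proposition~\ref{prop:median}(3), the median of the rotated instance is $m$ for every
$k\ge1$. The two clusters pay $2kD(m,x)$, whereas a facility at the origin has social
cost $2k+\norm c$. So $2k\,\E[D(m,x)]\le\alpha_d\,(2k+\norm c)$. Divide by $2k$ and let
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Fix a unit vector $u$ and $M>0$, and apply Lemma~\ref{lem:pivot} with $c=M(-u_2,u_1)$.
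Planar rotations commute, so $Rc=M(-x_2,x_1)$. We claim that, for every $R$,
\begin{equation}\label{eq:pointwise}
D(m,x)\ge\norm x_1-\tfrac1M .
\end{equation}
If $|x_1|,|x_2|\ge\frac1M$, both coordinates of $Rc$ have absolute value at least $1$,
so both are truncated to endpoints and $m=\pm(-x_1,x_2)$. The distances from this point
to $x$ and $-x$ are $2|x_1|$ and $2|x_2|$ in some order, so $D(m,x)=\norm x_1$.
Otherwise $\norm x_1\le1+\frac1M$, while $D(m,x)\ge\norm x=1$ by the triangle
inequality. This proves~\eqref{eq:pointwise}.

Hence $\alpha_2\ge\E\norm{Ru}_1-\frac1M=\frac4\pi-\frac1M$ for every $M$.
\end{proof}

The proof of Theorem~\ref{thm:plane} is complete. The rest of this subsection records
what else the same lines give.

\begin{cor}\label{cor:any}
If $R$ is drawn from an arbitrary fixed distribution on $SO(2)$, the approximation
ratio of the mechanism is exactly $\lambda=\max_{\norm u=1}\E\norm{Ru}_1$. Moreover,
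$\lambda\ge\frac4\pi$.
\end{cor}
\begin{proof}
In Lemma~\ref{lem:ub}, use $\E\norm{Rv}_1\le\lambda\norm v$ in place of~\eqref{eq:avg}.
In Lemma~\ref{lem:lb}, take $u$ to be a maximizer. Finally, for each fixed $R$ the
average of $\norm{Ru}_1$ over unit vectors $u$ is $\frac4\pi$, so $\lambda\ge\frac4\pi$.
\end{proof}

\begin{remark}
A fixed rotation gives $\lambda=\sqrt2$, the deterministic ratio. One fair coin,
choosing between the angles $0$ and $\frac\pi4$, already gives
\[
\lambda=\max_{0\le\varphi\le\pi/4}\tfrac12\bigl((1+\sqrt2)\cos\varphi+\sin\varphi\bigr)
=\tfrac12\sqrt{4+2\sqrt2}\approx1.307 .
\]
\end{remark}

\begin{remark}
For $\ell_q$ distances with $q\ge2$, Barak also states the upper bound
$2^{1/2-1/q}\cdot\frac4\pi$. It follows from Lemma~\ref{lem:ub}, with $g$ the $\ell_q$
optimum, because $\norm v_q\le\norm v\le2^{1/2-1/q}\norm v_q$ in $\R^2$.
\end{remark}

\subsection{$\R^d$ approximation analysis}\label{sec:Rd}

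\begin{thm}\label{thm:Rd}
For every $d\ge2$,
\[
\sqrt2\,\Bigl(1-\frac{3}{2d+4}\Bigr)\;\le\;\alpha_d\;\le\;\sqrt{6\sqrt3-8}.
\]
\end{thm}

The upper bound is the theorem of Gravin and Jia~\cite{GJ25}, and holds for each
rotation separately.

\begin{proof}[Proof of the upper bound]
Fix $R$ and $g$, and put $q_i=Rp_i-m$ and $f=Rg-m$. Then $\SC(P,h)=\sum_i\norm{q_i}$
and $\SC(P,g)=\sum_i\norm{q_i-f}$. If $f=0$ these are equal, so by scaling we may
assume $\norm f=1$. Define $r_i\ge0$ and $s_i\in[0,1]$ by
\[
r_i=\norm{q_i},\qquad s_i^2=\sum_{j:\;q_{ij}f_j>0}f_j^2 .
\]
By Proposition~\ref{prop:median}(1), each $j$ is counted for at most $n/2$ agents, so
$\sum_i s_i^2\le n/2$. Cauchy--Schwarz gives $\langle q_i,f\rangle\le r_is_i$, and hence
$\norm{q_i-f}^2\ge(r_i-s_i)^2+(1-s_i^2)$. Let $\beta=6\sqrt3-9>0$. By Cauchy--Schwarz
again,
\[
\sqrt{1+\beta}\;\norm{q_i-f}\;\ge\;r_i-s_i+\sqrt{\beta(1-s_i^2)}\;\ge\;r_i+1-2s_i^2 ,
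\]
where the last step holds because, for $s\in[0,1]$,
\[
\beta(1-s^2)-(1+s-2s^2)^2=(1-s)\,(2s+1-\sqrt3)^2\,(s+\sqrt3-1)\ge0 .
\]
Summing over $i$ yields $\sqrt{1+\beta}\;\SC(P,g)\ge\sum_ir_i=\SC(P,h)$.
\end{proof}

For the lower bound, we let the outlier choose a random vertex of the box spanned by
the clusters.

\begin{proof}[Proof of the lower bound]
Fix a unit vector $u$, and let $v$ be a uniform unit vector independent of $R$. Apply
Lemma~\ref{lem:pivot} with $c=Mv$ and average over $v$. As $M\to\infty$, the point $m$
converges almost surely to the vertex $z$ given by
\[
z_j=\sigma_j|x_j|,\qquad \sigma_j=\operatorname{sign}\,(Rv)_j .
\]
Since $D(m,x)\le2$, bounded convergence gives $\alpha_d\ge\E[D(z,x)]$.

Both $z$ and $x$ are unit vectors, so $\norm{z\pm x}^2=2\pm2t$ with
$t=\langle z,x\rangle\in[-1,1]$. Using $\sqrt a\ge a$ for $a\in[0,1]$ twice,
\[
D(z,x)=\sqrt{1+\sqrt{1-t^2}}\;\ge\;\sqrt{2-t^2}\;\ge\;\sqrt2\,\Bigl(1-\frac{t^2}2\Bigr).
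\]
Given $R$, the vector $Rv$ is uniform on the sphere, so the $\sigma_j$ are independent
fair signs. As $t=\sum_j\sigma_jx_j|x_j|$, it follows that
\[
\E[t^2]=\E\sum_jx_j^4=\frac3{d+2},
\]
which proves the bound. For the last equality, note that $x=Ru$ is uniform on the
sphere. A standard Gaussian vector $G\in\R^d$ is such a vector times an independent
length, so $\E\sum_jx_j^4=\E\sum_jG_j^4\,\big/\,\E\norm G^4=3d/(d^2+2d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar26} Z.~Barak.
Facility location mechanism design: Breaking the deterministic barrier.
arXiv:2605.24750, 2026.

\bibitem{CLW26} H.~Chan, J.~Lin and C.~Wang.
Strategyproof mechanisms for Euclidean facility location problems under $L_p$-norm
social cost. arXiv:2606.08621, 2026.

\bibitem{DF87} P.~Diaconis and D.~Freedman.
A dozen de Finetti-style results in search of a theory.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 23, 1987.

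\bibitem{DK09} S.~Durocher and D.~Kirkpatrick.
The projection median of a set of points.
\emph{Computational Geometry} 42(5):364--375, 2009.

\bibitem{GH23} S.~Goel and W.~Hann-Caruthers.
Optimality of the coordinate-wise median mechanism for strategyproof facility location
in two dimensions. \emph{Social Choice and Welfare}, 2023. arXiv:2007.00903.

\bibitem{GJ25} N.~Gravin and J.~Jia.
Approximation guarantees of median mechanism in $\R^d$.
\emph{STOC}, 2025. arXiv:2502.08578.

\bibitem{Has26} J.~Hastings.
Strategic facility location with $p$-norm social costs. arXiv:2606.12187, 2026.

\bibitem{Mei19} R.~Meir.
Strategyproof facility location for three agents on a circle. \emph{SAGT}, 2019.

\bibitem{Mou80} H.~Moulin.
On strategy-proofness and single peakedness. \emph{Public Choice} 35(4):437--455, 1980.

\bibitem{PT13} A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
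\emph{ACM Transactions on Economics and Computation} 1(4), 2013.

\bibitem{Son26} Song Zichen.
The exact approximation ratio of uniformly rotated coordinate-wise median in the
Euclidean plane. arXiv:2609.18152, 2026.

\end{thebibliography}

\end{document}
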